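\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\op}[1]{\mathcal{#1}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[1]{\medskip\noindent\underline{\bf #1:}\ }

\begin{document}
\title{Small data blow-up and global existence for derivative nonlinear
Schr\"odinger equations beyond the dissipative condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}\ Small localized solutions of cubic derivative
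nonlinear Schr\"odinger equations on the line are known to be global under a
weak gauge condition and a sign condition $\im\nu\le0$, where $\nu$ is a
polynomial determined by the nonlinearity. We study what happens when the sign
condition fails. We prove that every cubic nonlinearity outside one real
hyperplane admits finite time blow-up from arbitrarily small Schwartz data, at
the time predicted by the lower bound of Sagawa and Sunagawa. The sign condition
is nevertheless not necessary for global existence: we find nonlinearities
violating it for which all localized solutions, of any size, are global.
It is always necessary for the stability of the zero solution.

\section{Introduction and the main results}\label{sec_intro}
This paper deals with the Cauchy problem
\begin{align}\label{nls}
\left\{\begin{array}{ll}
i\pa_tu+\frac12\pa_x^2u=N(u,u_x),&t>0,\ x\in\R,\\
u(0,x)=\varphi(x),&x\in\R,
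\end{array}\right.
\end{align}
in which $N(z,p)$ is any homogeneous polynomial of degree three in
$(z,\cc z,p,\cc p)$ over $\C$. We use the Schwartz class $\op S$, the spaces
$H^{k,m}=\{\phi\,|\,(1+x^2)^{m/2}\phi\in H^k\}$, and the spaces $\Sigma^s$ with
norm $\sum_{j+m\le s}\|x^m\pa_x^j\phi\|_{L^2}$. The Fourier transform is
$\hat\psi(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}\psi\,dx$. Each
$\varphi\in H^3\cap H^{2,1}$ generates a unique maximal solution in that space,
and $T^*(\varphi)$ stands for its lifespan.

Small solutions are expected to look like $t^{-1/2}e^{ix^2/2t}a(t,x/t)$, where
$a$ solves the profile equation
\begin{align}\label{profile}
i\pa_ta=\frac{\nu(\xi)}t|a|^2a,\qquad
\nu(\xi)=\frac1{2\pi}\int_0^{2\pi}N(e^{i\theta},i\xi e^{i\theta})e^{-i\theta}d\theta .
\end{align}
All solutions of \eqref{profile} are global forward in time precisely when
\begin{align}
\im\nu(\xi)\le0\quad\mbox{for all }\xi\in\R.\tag{${\bf A}$}
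\end{align}
The following is known for nonlinearities such that
\begin{align}\label{wgi}
N(e^{i\theta},0)=e^{i\theta}N(1,0),\qquad\theta\in\R.
\end{align}
\begin{itemize}
\item[{\bf (i)}] Under ({\bf A}), small solutions are global and obey
$\|u(t)\|_{L^2}\le C\|\varphi\|_{H^3\cap H^{2,1}}$ (\cite{HN}, \cite{HNS},
\cite{SS}). Li, Nishii, Sagawa and Sunagawa \cite{LNSS1} proved that the $L^2$
norm decays logarithmically unless $\im\nu\equiv0$. They found the optimal rate
for the weakly dissipative case in \cite{LNSS2}; see also the survey \cite{LNSS3}.
\item[{\bf (ii)}] Without ({\bf A}), Sunagawa \cite{Su} and Sagawa--Sunagawa
\cite{SS} proved that
\begin{align}\label{lower}
\liminf_{\eps\to+0}\eps^2\log T^*(\eps\psi)\ge\tau_0(\psi):=
\frac1{2\sup_\xi(|\hat\psi(\xi)|^2\im\nu(\xi))}.
\end{align}
\end{itemize}

The basic question left by these results is whether ({\bf A}) is the true
threshold, that is, whether the blow-up of \eqref{profile} at the time
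$e^{\tau_0/\eps^2}$ reflects a blow-up of \eqref{nls}. It is noted in
\cite[Section~1]{SS} that no global existence result is known when ({\bf A})
fails, and small data blow-up is raised there as an unsolved issue. The progress
that we know of concerns nonlinearities without derivatives, such as $i|u|^2u$.
For these, Murphy--Pusateri \cite{MP} proved norm growth, Cazenave--Martel--Zhao
\cite{CMZ} constructed blowing-up solutions, and Kita \cite{Kita} obtained such
solutions from small data. Those singularities are modelled on the ordinary
differential equation. Derivative terms are not negligible near such a
singularity, and we shall see that they can remove it.

Our first result gives small data blow-up for a generic $N$. Let $\lambda$ be
the coefficient of $|u_x|^2u_x$ in $N$. The coefficient of $\xi^3$ in
$\im\nu(\xi)$ is then $\gamma=\re\lambda$. We do not assume \eqref{wgi}.

\begin{thm}\label{thm_blowup}
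Let $\gamma\ne0$, the other coefficients of $N$ being arbitrary. There is an open
half-line $H$, on which $\im\nu>0$, with the following property. For every
$\psi\ne0$ with $\hat\psi\in C_0^\infty(H)$ and every $s$, there are
$\psi_\eps\in\op S$ such that $\psi_\eps\to\psi$ in $\Sigma^s$ as $\eps\to+0$ and
\[
\lim_{\eps\to+0}\eps^2\log T^*(\eps\psi_\eps)=\tau_0(\psi)<\infty .
\]
The corresponding solutions satisfy $\|u_x(t)\|_{L^2}\to\infty$ as
$t\to T^*(\eps\psi_\eps)$.
\end{thm}

The second result shows that ({\bf A}) is not necessary for global existence.

\begin{thm}\label{thm_global}
Let $\beta>0$, let $\lambda_1,\lambda_2,\lambda_3\in\C$ be arbitrary, and let
\begin{align}\label{Nglobal}
N=\lambda_1|u|^2u+\lambda_2|u|^2u_x+\lambda_3u^2\cc{u_x}
-i\beta\bigl(2|u_x|^2u+\cc uu_x^2\bigr).
\end{align}
Then $T^*(\varphi)=\infty$ for every $\varphi\in H^3\cap H^{2,1}$.
\end{thm}

The third result identifies a property for which ({\bf A}) is always necessary.

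\begin{thm}\label{thm_unstable}
Let $N$ be any cubic nonlinearity violating $({\bf A})$. Let
$\hat\psi\in C_0^\infty(\R\setminus\{0\})$ with $\tau_0(\psi)<\infty$, and let $s$
be given. Then there are $\psi_\eps\in\op S$ and $T_\eps<T^*(\eps\psi_\eps)$ such
that $\psi_\eps\to\psi$ in $\Sigma^s$, $\eps^2\log T_\eps\to\tau_0(\psi)$, and the
solution with data $\eps\psi_\eps$ satisfies $\|u(T_\eps)\|_{L^2}\ge1/\eps$ for
small $\eps$.
\end{thm}

\begin{rmk}
By Theorem~\ref{thm_unstable} and {\bf (i)}, a nonlinearity with \eqref{wgi}
satisfies ({\bf A}) if and only if all sufficiently small data in
$H^3\cap H^{2,1}$ give solutions which remain small in $L^2$.
\end{rmk}

\begin{rmk}
For \eqref{Nglobal} we have
$\im\nu(\xi)=\im\lambda_1+\re(\lambda_2-\lambda_3)\xi-\beta\xi^2$, which is an
arbitrary concave parabola. Take $\lambda_1=i$ and $\lambda_2=\lambda_3=0$, with
$\beta$ as small as we like. Then every nonzero solution independent of $x$
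blows up, and $\tau_0(\psi)<\infty$ whenever $\hat\psi(0)\neq0$. Yet
$T^*(\eps\psi)=\infty$. So there is no general upper bound to accompany
\eqref{lower}.
\end{rmk}

\begin{rmk}
If $N=\lambda|u_x|^2u_x$, then $w=u_x$ solves
$i\pa_tw+\frac12\pa_x^2w=\lambda\pa_x(|w|^2w)$. For purely imaginary $\lambda$
this is the integrable derivative NLS, which is globally well-posed \cite{BP}.
For every other $\lambda$, Theorem~\ref{thm_blowup} gives arbitrarily small
Schwartz data for which $\|w(t)\|_{L^2}$ diverges in finite time.
\end{rmk}

\begin{rmk}
The mechanism behind Theorem~\ref{thm_blowup} is a cascade. A wave packet of high
frequency which crosses a slower function $b$ is amplified by a factor
$e^{G(b)}$, where $G$ is the integral in the Takeuchi--Mizohata condition
\cite{Miz}. Near the singular time of \eqref{profile}, $G$ becomes large. A tiny
packet then crosses the solution and is amplified so much that it approaches an
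ODE singularity of its own in a much shorter time. This produces a still larger
$G$ for the next packet. Infinitely many such steps take place in finite time,
farther and farther out in space.

The amplification itself is a known source of ill-posedness (see \cite{JO},
\cite{KO}); here the problem is locally well-posed. Our energy estimate uses the
gauge of Hayashi--Ozawa \cite{HO}. Solving backward and passing to a limit is the
method of Merle \cite{Merle}, also used in \cite{CMZ} and \cite{Kita}. Blow-up by
successive amplification of finer scales appears, for fluids, in \cite{CM}. The
use of a Poincar\'e inequality to exploit gradient damping, on which
Theorem~\ref{thm_global} rests, has a parabolic precedent in \cite{SW}.
\end{rmk}

\section{Preliminaries}\label{sec_prelim}
The letters $C$ and $c$ denote positive constants whose values are allowed to
change. We put $\op L=i\pa_t+\frac12\pa_x^2$, $\op E(U)=\op LU-N(U,U_x)$,
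$q_1=\pa N/\pa p$ and $q_2=\pa N/\pa\cc p$. To a function $U$ we attach
\begin{gather*}
\Phi_U(x)=\int_{-\infty}^x\re q_1(U,U_x)\,dx',\qquad G(U)=\Phi_U(+\infty),\\
g_U=\sup_x\bigl\{n_U(n_U+|U_{xx}|)+n_U^4\bigr\},\qquad n_U=|U|+|U_x|.
\end{gather*}
Since $q_1$ is quadratic, $|\Phi_U|\le C\|U\|_{H^1}^2$.

\begin{lem}\label{lem_energy}
Let $u\in C(I;H^3)$ solve $\op E(u)=0$, and write $\Phi=\Phi_u$,
$q_j=q_j(u,u_x)$. If $\op Lw=q_1w_x+q_2\cc{w_x}+r$, then
\begin{align}\label{identity}
\frac d{dt}\int e^{-2\Phi}|w|^2dx=\int e^{-2\Phi}\Bigl\{&-2\Phi_t|w|^2
+(\im q_1)\pa_x|w|^2\notag\\
&+\im\bigl(q_2\pa_x(\cc w^2)\bigr)+2\im(\cc wr)\Bigr\}dx,
\end{align}
and consequently
\begin{align}\label{energy}
\Bigl|\frac d{dt}\|e^{-\Phi}w\|_{L^2}\Bigr|\le
\bigl(\|\Phi_t\|_{L^\infty}+Cg_u\bigr)\|e^{-\Phi}w\|_{L^2}+\|e^{-\Phi}r\|_{L^2}.
\end{align}
\end{lem}
\begin{proof}
We have $\pa_t|w|^2+\pa_x\im(\cc ww_x)=2\im(\cc w\op Lw)$ and
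\[
2\im(q_1\cc ww_x)=2\Phi_x\im(\cc ww_x)+(\im q_1)\pa_x|w|^2 .
\]
After multiplication by $e^{-2\Phi}$, the terms with $\im(\cc ww_x)$ form an exact
derivative. This gives \eqref{identity}, and an integration by parts gives
\eqref{energy}. As the $q_j$ are Lipschitz in $x$, Friedrichs' lemma extends
\eqref{energy} to $w\in C(I;L^2)$.
\end{proof}

We need two facts from the local theory.
\begin{itemize}
\item[{\bf (L1)}] Data in $H^3\cap H^{2,1}$ give a unique solution, continuous
with values in this space, on an interval whose length depends only on the $H^3$
norm of the data (\cite{HO}; see \cite[Lemma~5.1]{SS}). This holds in both time
directions, because $\cc{u(-t)}$ solves an equation of the same type.
\item[{\bf (L2)}] Schwartz data give Schwartz solutions. On a bounded interval
$I\ni t_0$, $\sup_I\|u\|_{\Sigma^s}$ is bounded in terms of $s$, $|I|$,
$\sup_I\|u\|_{H^3}$ and $\|u(t_0)\|_{\Sigma^{s+2}}$.
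\end{itemize}
The second is the usual persistence of regularity. The $H^3$ norm controls
$\Phi_u$, $\pa_t\Phi_u$ and $g_u$. One applies \eqref{energy} first to $\pa_x^ju$,
$3\le j\le s+2$, for which
$\|r\|_{L^2}\le C\|u\|_{W^{2,\infty}}^2\|u\|_{H^j}$, and then to the family
$x^m\pa_x^ju$ with $m\le s$, $j+m\le s+1$.

In the next lemma it is essential that $\Phi_U$ enters the exponent with
coefficient one.

\begin{lem}\label{lem_stab}
For each $s\ge4$ there is $C_s$, depending only on $s$ and $N$, with the following
property. Let $I=[t_-,t_+]$, $U\in C^1(I;\op S)$ and $R\ge2$ satisfy
$|I|+\sup_I(\|U\|_{H^{s+2}}+\|U_t\|_{H^1})\le R$. Put
\[
\Lambda=R^{C_s}\exp\Bigl(\sup_{I\times\R}\Phi_U-\inf_{I\times\R}\Phi_U
+\int_I\bigl(\|\pa_t\Phi_U\|_{L^\infty}+C_sg_U\bigr)dt\Bigr).
\]
Let $\phi\in\op S$ and
$\eta=\|\phi-U(t_+)\|_{\Sigma^s}+\int_I\|\op E(U)\|_{\Sigma^s}dt$. If
$\Lambda\eta\le1$, then the solution with $u(t_+)=\phi$ exists on $I$ and
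$\sup_I\|u-U\|_{\Sigma^s}\le\Lambda\eta$.
\end{lem}
\begin{proof}
Put $w=u-U$ and $\delta=R^{-6s-2}$. If $C_s$ is large, then $\eta\le\delta/2$. We
work on an interval $[t,t_+]$ where $\|w\|_{\Sigma^s}\le\delta$. There we have
\begin{gather*}
\|\pa_t(\Phi_u-\Phi_U)\|_{L^\infty}\le CR(\|w\|_{H^1}+\|w_t\|_{H^1}),\qquad
|g_u-g_U|\le CR^3\delta,\\
\|w_t\|_{H^1}\le CR^2\delta+\|\op E(U)\|_{H^1}.
\end{gather*}
Hence replacing $\Phi_U,g_U$ by $\Phi_u,g_u$ in the estimates below costs only a
constant factor.

For $j+m\le s$, the function $w_{jm}=x^m\pa_x^jw$ satisfies the equation of
Lemma~\ref{lem_energy} with $r=r_{jm}-x^m\pa_x^j\op E(U)$. By the Leibniz rule,
$r_{jm}$ consists of three kinds of terms, in which all indices obey $j'+m'\le s$.
\begin{itemize}
\item The linear terms containing $w_{jm}$ or its conjugate are bounded by
$Cg_U|w_{jm}|$.
\item The other linear terms, and the commutators with $x^m$, are bounded by
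$CR^2|w_{j'm'}|$ with $j'+2m'<j+2m$.
\item The terms at least quadratic in $w$ are bounded by
$CR\delta\sum|w_{j'm'}|$. Here we put the weight on the $w$-factor of highest
order and use the Sobolev inequality for the others. When $j=0$ and $m\ge1$, one
power of $x$ is moved to a second $w$-factor.
\end{itemize}
Therefore $Y=\sum R^{-3(j+2m)}\|e^{-\Phi_u}w_{jm}\|_{L^2}$ satisfies
\[
|Y'|\le\bigl(\|\pa_t\Phi_u\|_{L^\infty}+Cg_U+CR^{-1}\bigr)Y
+e^{-\inf\Phi_u}\|\op E(U)\|_{\Sigma^s}.
\]
Since $\|w\|_{\Sigma^s}\le R^{6s}e^{\sup\Phi_u}Y$, Gronwall's inequality gives
$\|w\|_{\Sigma^s}\le\frac12\delta\Lambda\eta$ if $C_s$ is large enough. The
continuity argument and {\bf (L1)} complete the proof.
\end{proof}

\section{Proof of Theorem \ref{thm_unstable}}\label{sec_unstable}
We fix $s\ge4$ and $\psi$ as in the theorem, and write $\tau_0=\tau_0(\psi)$. As
$s$ is arbitrary, it suffices to obtain $\psi_\eps\to\psi$ in $\Sigma^{s-1}$.
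Constants are independent of the small parameter $\eps$. Steps 1--4 will be used
again in Section~\ref{sec_blowup}.

\step{Step 1}
Let $a(t,y)$ solve \eqref{profile}, with $\xi=y$ and
$a(1,y)=\eps e^{-i\pi/4}\hat\psi(y)$. It is the value at $z=a(1,y)$ of the flow
\begin{align}\label{flow}
z\mapsto z\exp\Bigl(-i\nu(y)\int_0^{\log t}
\frac{|z|^2\,d\sigma}{1-2\sigma|z|^2\im\nu(y)}\Bigr).
\end{align}
Thus $|a|^2=\eps^2|\hat\psi|^2/d$, where $d=1-2\eps^2|\hat\psi|^2\im\nu\,\log t$.
In particular $|a|$ is monotone in $t$ for each $y$. The minimum of $d$ is
$d_*(t)=1-\eps^2(\log t)/\tau_0$. It is attained at a point $y_0$ with
$\hat\psi(y_0)\ne0$, and $d\le d_*+C(y-y_0)^2$. Hence, as long as $d_*>0$,
\begin{align}\label{mass1}
c\eps^2d_*^{-1/2}\le\|a(t)\|_{L^2}^2\le C\eps^2d_*^{-1}.
\end{align}
Let $T=T_\eps<e^{\tau_0/\eps^2}$ be any time such that
\begin{align}\label{stop}
c\eps^{-2}\le\|a(T)\|_{L^2}^2\le C\eps^{-2}.
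\end{align}
Then $c\eps^8\le d_*(T)\le C\eps^4$, so that $\eps^2\log T\to\tau_0$. Also
$d_*\ge1/2$ on $[1,\sqrt T]$. With $\ell=1+\log t$, it follows that
$c\ell^{-4}\le d\le C$ on $[1,T]$, and that
\begin{align}\label{inta}
\int_1^{\sqrt T}\|a\|_{L^\infty}^2\frac{dt}t\le C,\qquad
\int_1^T\|a\|_{L^\infty}^2\frac{dt}t\le C\log\frac1\eps .
\end{align}

\step{Step 2}
We construct an approximate solution of arbitrarily high order in the form
\[
U=t^{-1/2}v,\qquad v=\sum_{l\ {\rm odd}}v_l(t,y)e^{il\theta},\qquad
y=\frac xt,\quad\theta=\frac{x^2}{2t}.
\]
A direct calculation shows that $f=t^{1/2}\op E(U)$ equals
\begin{align}\label{res1}
\sum_l\Bigl\{\frac{l-l^2}2y^2+i\pa_t+\frac{i(l-1)}t\Bigl(y\pa_y+\frac12\Bigr)
+\frac{\pa_y^2}{2t^2}\Bigr\}v_l\,e^{il\theta}
-\frac1tN\Bigl(v,\,y\pa_\theta v+\frac{\pa_yv}t\Bigr).
\end{align}
Let $\op O_p$ be the class of such sums, with a number of terms independent of
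$\eps$, whose coefficients are supported in $\supp\hat\psi$ and satisfy
\[
|(t\pa_t)^j\pa_y^mv_l|\le C_{jm}\,\eps\,t^{-p}\ell^{C_{jm}}
\qquad(1\le t\le T,\ \ j,m\ge0).
\]
By Step 1, $ae^{i\theta}\in\op O_0$. Let $\Xi(t,y)$ be the real Jacobian matrix of
\eqref{flow} at $z=a(1,y)$. Its determinant is $d^{-2}$. So $\Xi$, $\Xi^{-1}$ and
all their derivatives with respect to $\log t$ and $y$ are bounded by powers of
$\ell$.

We claim that for every $p\ge1$ there is $v$ with
\[
v-ae^{i\theta}\in\op O_1,\qquad f\in\op O_p,\qquad f_1e^{i\theta}\in\op O_{p+1}.
\]
For $p=1$ we take $v=ae^{i\theta}$ and use \eqref{profile}. To go from $p$ to
$p+1$, we first add to $v$ the function
$\sum_{l\ne1}2f_le^{il\theta}/((l^2-l)y^2)$, which lies in $\op O_p$ because
$0\notin\supp\hat\psi$. By \eqref{res1}, the new $f$ belongs to $\op O_{p+1}$.
With this $f$ we solve
\[
i\pa_t\alpha=\frac\nu t\bigl(2|a|^2\alpha+a^2\cc\alpha\bigr)-f_1,\qquad\alpha(T)=0 .
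\]
The solution is $\alpha=-\Xi\int_t^T\Xi^{-1}(if_1)\,dt'$, so that
$\alpha e^{i\theta}\in\op O_p$. Adding $\alpha e^{i\theta}$ to $v$ keeps $f$ in
$\op O_{p+1}$ and puts its first mode in $\op O_{p+2}$. This proves the claim.

Consequently, for any prescribed $P$, we have a function $U$ on $[1,T]\times\R$,
supported in $|x|\le Ct$, such that
\begin{align}\label{U1}
\|\op E(U)\|_{\Sigma^s}\le C\eps t^{-P},\qquad|\pa_t^j\pa_x^mU|\le C_{jm}\eps .
\end{align}

\step{Step 3}
We estimate the quantities in Lemma~\ref{lem_stab}. Put
\begin{align}\label{mu}
\mu(y)=\frac1{2\pi}\int_0^{2\pi}\re q_1(e^{i\theta},iye^{i\theta})\,d\theta
=2\gamma y^2+O(1+|y|).
\end{align}
We have $\re q_1(U,U_x)=t^{-1}\sum p_l(t,y)e^{il\theta}$, where
$|p_l|\le C|a|^2+O(t^{-1}\ell^C)$ and $p_0=\mu|a|^2+O(t^{-1}\ell^C)$. The last
relation may be differentiated with $t\pa_t$. Moreover
\[
\Phi_U=\sum_l\int_{-\infty}^{x/t}p_l(t,y)e^{ilty^2/2}dy .
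\]
For $l\ne0$, one integration by parts shows that the $l$-th term is
$O(t^{-1}\ell^C)$. Two integrations by parts show that its $t$-derivative is
$O(t^{-1}|p_l|+t^{-2}\ell^C)$. Thus we obtain
\begin{align}
\Phi_U&=\int_{-\infty}^{x/t}\mu|a|^2dy+O(t^{-1/2}),\label{Phi1}\\
\|\pa_t\Phi_U\|_{L^\infty}&\le\int\bigl|\mu\,\pa_t|a|^2\bigr|dy
+Ct^{-1}\|a\|_{L^\infty}^2+Ct^{-3/2}.\label{Phi1t}
\end{align}
From the form of $U$ we also have
\begin{align}\label{g1}
g_U\le Ct^{-1}\|a\|_{L^\infty}^2+Ct^{-3/2}.
\end{align}

\step{Step 4}
Put $Q_s=2C_s+1$ and assume $P\ge2Q_s+1$.

\begin{lem}\label{lem_back}
Let $u=u_\eps$ be Schwartz solutions with
$\|u(\sqrt T)-U(\sqrt T)\|_{\Sigma^s}\le T^{-Q_s}$. For small $\eps$ they exist on
$[0,\sqrt T]$ and are bounded there in $H^3$ by a constant. Moreover
$\eps^{-1}u(0)\to\psi$ in $\Sigma^{s-1}$.
\end{lem}
\begin{proof}
On an interval $[r,r^2]\subset[1,\sqrt T]$ we have $\Lambda\le Cr^{2C_s}$, by
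\eqref{inta} and \eqref{Phi1}--\eqref{g1}. Suppose that
$\|(u-U)(r^2)\|_{\Sigma^s}\le\eps r^{-2Q_s}$. Then Lemma~\ref{lem_stab} yields
\[
\sup_{[r,r^2]}\|u-U\|_{\Sigma^s}\le C\eps r^{2C_s-2Q_s}\le\eps r^{-Q_s},
\]
provided that $r$ is at least a constant $r_*$. Starting from $r^2=\sqrt T$ and
iterating, we get $\|u-U\|_{\Sigma^s}\le\eps t^{-1/2}$ on $[r_*^2,\sqrt T]$, where
also $\|U\|_{H^3}\le C\eps$. Lemma~\ref{lem_stab} with $U=0$ then gives
$\|u\|_{\Sigma^s}\le C\eps$ on $[0,r_*^2]$.

So $\psi_\eps=\eps^{-1}u(0)$ is bounded in $\Sigma^s$. Fix $t\ge r_*^2$ and let
$\eps\to0$. Duhamel's formula gives
$\eps^{-1}u(t)-e^{it\pa_x^2/2}\psi_\eps\to0$ in $L^2$. On the other hand, in $L^2$,
\[
\eps^{-1}u(t)=(it)^{-1/2}e^{ix^2/2t}\hat\psi(x/t)+O(t^{-1/2})+o(1)
=e^{it\pa_x^2/2}\psi+O(t^{-1/2})+o(1).
\]
Hence $\limsup\|\psi_\eps-\psi\|_{L^2}\le Ct^{-1/2}$ for all large $t$. The
conclusion follows by interpolation.
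\end{proof}

\step{Final step}
By \eqref{mass1} we can choose $T$ with $\|a(T)\|_{L^2}=2/\eps$. Since
$\log T$ is comparable to $\eps^{-2}$, Step 3 shows that $\Lambda\le T^{C'}$ on
$[\sqrt T,T]$ for small $\eps$, where $C'$ does not depend on $P$. We take $P$
large and solve backward from $u(T)=U(T)$. By Lemma~\ref{lem_stab} and
\eqref{U1}, the hypothesis of Lemma~\ref{lem_back} holds. Since
$\|U(T)\|_{L^2}=2/\eps+o(1)$, the theorem is proved.\qed

\section{Proof of Theorem \ref{thm_blowup}}\label{sec_blowup}
The reflection $x\mapsto-x$ changes the sign of $\gamma$, so we assume $\gamma>0$.
We fix $\chi\in C_0^\infty((-1,1))$ with $\chi\ge0$ and $\int\chi=1$. A constant
$M\ge9$, depending only on $N$ and $\chi$, will be specified in Steps 3 and 4.

\step{Step 1}
We first describe the state of the solution between two stages of the cascade. A
pair $(b,K)$, with $K\ge2$ and $b$ smooth and supported in $[-K,K]$, is called
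\emph{admissible} if
\begin{align}\label{adm}
\|b^{(m)}\|_{L^\infty}\le\|\chi^{(m)}\|_{L^1}K^{m+1}\ \ (m\ge0),\qquad
\Phi_b(x')-\Phi_b(x)\ge-\log K\ \ (x\le x').
\end{align}
The packet which is about to cross $b$ is
\[
z_{b,K}(x)=\frac{K^{-4}}{iK^M}\exp\Bigl(-\int_\R q_1(b,b')\,dx'\Bigr)
\chi\Bigl(\frac xK+2\Bigr)e^{iK^Mx}.
\]
It is supported in $[-3K,-K]$. We put
\[
\op B_s(b,K)=\bigl\{\phi\in\op S\ \big|\
\|\phi-b-z_{b,K}\|_{\Sigma^s}\le e^{-5G(b)/2}\bigr\}.
\]
The following lemma attaches the next packet to an approximate solution.

\begin{lem}\label{lem_transfer}
There is a nondecreasing sequence $S_s\ge\max\{5M(s+2),2Q_s\}$, $s\ge4$, with the
following property. Write $S=S_s$, and suppose that a smooth function $U$ on
$I\times\R$, $I=[t_-,t_+]$, satisfies
\begin{itemize}
\item[\rm(H1)] $|I|\le k$, $\supp U(t)\subset[-k,k]$, $|U|\le k$, and
$|\pa_x^mU|+|\pa_t\pa_x^mU|\le A_mk^{m+3}$ for $m\ge0$;
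\item[\rm(H2)] $\|\op E(U)\|_{\Sigma^s}\le k^{-3S}$;
\item[\rm(H3)] $|G(U(t_+))-S\log k|\le1$, $\Phi_U\le(S+1)\log k$, and
$\Phi_U(t,x')-\Phi_U(t,x)\ge-\log k$ for $x\le x'$;
\item[\rm(H4)] $\int_Ig_U\,dt\le\log k$ and
$\int_I\|\pa_t\Phi_U\|_{L^\infty}dt\le(S+1)\log k$.
\end{itemize}
If $k$ is large in terms of $s$ and $(A_m)$, there is an admissible pair $(b,k^2)$
with $|G(b)-S\log k|\le2$ such that every solution with
$u(t_+)\in\op B_s(b,k^2)$ exists on $I$ and obeys
$\sup_I\|u-U\|_{\Sigma^s}\le k^{-S/3}$.
\end{lem}
\begin{proof}
Put $K=k^2$, and let $J$ be the convolution with $K\chi(K\cdot)$. For a large
integer $P$ we define
\[
b=U(t_+)-(1-J)^PU(t_+)=J\sum_{p<P}(1-J)^pU(t_+).
\]
The last sum is bounded by $2^Pk\le K$, which gives the first part of \eqref{adm}.
Since $\|(1-J)f\|_{L^\infty}\le K^{-1}\|f'\|_{L^\infty}$, we have
$|\pa_x^m(b-U(t_+))|\le Ck^{m+3-P}$. Also $\supp b\subset[-2k,2k]$. Hence
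$\|b-U(t_+)\|_{\Sigma^s}\le k^{-3S}$ if $P$ is large. By (H3), $(b,K)$ is
admissible and $|G(b)-S\log k|\le2$.

Write $\kappa=K^M$ and $z_{b,K}=z_0(x)e^{i\kappa x}$, so that
$|z_0^{(m)}|\le C_mk^{-S}K^{-m}$. With $r=t-t_+\in[-k,0]$, we set
\[
Z(t,x)=e^{i\kappa x-i\kappa^2r/2}\sum_{p=0}^P\frac{(ir/2)^p}{p!}
z_0^{(2p)}(x-\kappa r).
\]
This function is supported in $-3K-\kappa k\le x\le-K$, away from $U$. Therefore
$\op E(U+Z)=\op E(U)+\op E(Z)$, $\Phi_{U+Z}=\Phi_U+\Phi_Z$ and
$g_{U+Z}\le g_U+g_Z$. In $\op LZ$ only the term with $r^Pz_0^{(2P+2)}=O(k^{-3P})$
survives. For large $P$ and $k$ we thus have
\[
\|Z\|_{\Sigma^{s+2}}+\|Z_t\|_{H^1}\le k^{D-S},\qquad
\|\op E(Z)\|_{\Sigma^s}\le k^{D-3S},
\]
where $D$ depends only on $s$, $M$ and $N$, and not on $S$.

We apply Lemma~\ref{lem_stab} to $U+Z$ with $R=k^{s+7}$. If $S\ge D+1$, the
contribution of $Z$ to the exponent in $\Lambda$ tends to zero as $k\to\infty$.
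After enlarging $D$, we get from (H2)--(H4)
\[
\Lambda\le k^{2S+D},\qquad\eta\le k^{D-5S/2}.
\]
If $S\ge13D$, then $\Lambda\eta\le1$ and
$\|u-U\|_{\Sigma^s}\le k^{2D-S/2}+k^{D-S}\le k^{-S/3}$.
\end{proof}

One stage of the cascade is the content of the next lemma, which we prove in
Steps 2--4.

\begin{lem}\label{lem_stage}
Let $s\ge4$ and $S=S_s$. There is $K_*(s)$ with the following property. Let
$(b,K)$ be admissible, with $K\ge K_*(s)$ and
\begin{align}\label{gain}
2M(s+1)\log K\le G(b)\le S\log K .
\end{align}
Then there are $h\in(0,1/K]$ and an admissible pair $(b_+,K_+)$ with
\begin{align}\label{gainplus}
K_+=K^{2M},\qquad\bigl|G(b_+)-\tfrac S2\log K_+\bigr|\le2,
\end{align}
such that every solution with $u(h)\in\op B_s(b_+,K_+)$ exists on $[0,h]$ and has
$u(0)\in\op B_s(b,K)$. These solutions form a bounded set in $C([0,h];\Sigma^s)$,
and they satisfy
\begin{align}\label{during}
\|u(t)-b\|_{L^2}\le1/K,\qquad G(u(t))\ge G(b)-1\qquad(0\le t\le h).
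\end{align}
\end{lem}

\step{Step 2}
In Steps 2--4, $K$ is large and all constants are independent of $(b,K)$. We put
\[
k=K^M,\qquad\tau=kt,\qquad\theta=kx-\tfrac12k^2t,\qquad G=G(b),\qquad
\Gamma=q_1(b,b').
\]
On functions $U=\sum_lU_l(\tau,x)e^{il\theta}$, the space derivative acts as
$\op D=\pa_x+k\pa_\theta$, and
\begin{align}\label{L2}
\op LU=\sum_l\Bigl\{\frac{k^2}2(l-l^2)+ik(\pa_\tau+l\pa_x)+\frac12\pa_x^2\Bigr\}
U_l\,e^{il\theta}.
\end{align}
Our first approximation is $U^0=b+(ik)^{-1}ae^{i\theta}$, with a new amplitude
$a(\tau,x)$. The coefficient of $e^{i\theta}$ in $N(b,b'+ae^{i\theta})$ is
$\Gamma a+\lambda|a|^2a$, so we require
\begin{align}\label{transport}
(\pa_\tau+\pa_x)a=\Gamma a+\lambda|a|^2a .
\end{align}
Let $\Omega(x)=\exp(-\int_x^\infty\Gamma)$ and $W=|\Omega|$. By \eqref{adm},
$W\le K$, $|\Gamma^{(m)}|\le C_mK^{m+4}$ and
$|\pa_x^m\Omega^{\pm1}|\le C_mK^{4m}W^{\pm1}$. Moreover $W=e^{-G}$ for $x\le-K$ and
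$W=1$ for $x\ge K$. With $y=x-\tau$ and $a_0(y)=K^{-4}\chi(y/K+2)$, we take the
following solution of \eqref{transport}:
\[
a=\Omega(x)\,a_0(y)\,d^{-\lambda/2\gamma},\qquad
d=1-2\gamma a_0(y)^2\int_y^{y+\tau}W(x')^2dx' .
\]
Then $U^0=b+z_{b,K}$ at $\tau=0$.

For $\tau\le4K$ we have $d=1+O(K^{-5})$ and $|a|\le CK^{-3}$. For $\tau\ge4K$ the
support of $a$ lies to the right of that of $b$, and $|a|^2=a_0^2/d$. The quantity
$d_*(\tau)=\min_yd$ decreases and reaches zero at a time not exceeding $CK^8$. Up
to that time $|\pa_y^2d|\le C$, and $a_0^2\ge cK^{-8}$ wherever $d\le1/2$. If
$d_*\le1/4$, then $d\le2d_*$ on an interval of length $c\sqrt{d_*}$, whence
\[
\|a(\tau)\|_{L^2}^2\ge cK^{-8}d_*^{-1/2}.
\]
So there is $\tau_*\in(4K,CK^8)$ such that
\begin{align}\label{stop2}
G+2\gamma\|a(\tau_*)\|_{L^2}^2=S\log k,
\end{align}
and $d\ge K^{-17}$ for $\tau\le\tau_*$. We put $h=\tau_*/k$.

Let $e(\tau)=\|a(\tau)\|_{L^\infty}^2+K^{-1}{\bf 1}_{[0,4K]}(\tau)$. On
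$[4K,\tau_*]$, the logarithmic derivative of $\|a\|_{L^\infty}^2$ is
$2\gamma\|a\|_{L^\infty}^2$, and $\|a\|_{L^\infty}^2$ grows by a factor of at most
$K^{17}$. Therefore
\begin{align}\label{inte}
\int_0^{\tau_*}e(\tau)\,d\tau\le C_N\log K .
\end{align}
Here and below $C_N$ denotes a constant depending only on $N$ and $\chi$.

\step{Step 3}
We correct $U^0$ to arbitrary order. Put $\omega=K^{21}$. We write $\omega^*$ for
a power of $\omega$ whose exponent is an absolute constant, independent in
particular of $s$, of $M$ and of the number of corrections. Only finitely many
such powers occur, and we take $M$ so large that each is at most $k^{1/8}$. In
particular $h\le1/K$.

We introduce the weights $W_1=W$ and, for $l\ne1$,
\[
W_l(x)=\begin{cases}
e^{-3G}&(x<-K),\\
1&(x\ge-K,\ l=0),\\
W(x)&(x\ge-K,\ l\ne0).
\end{cases}
\]
Let $\op C(\sigma)$ be the class of sums $f=\sum f_l(\tau,x)e^{il\theta}$ on
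$0\le\tau\le\tau_*$, with a bounded range of $l$, such that $f_0$ is supported in
$|x|\le\omega$, the other $f_l$ are supported in $-3K\le x-\tau\le-K$, and
\[
|\pa_\tau^j\pa_x^mf_l|\le C_{jm}\,\sigma\,\omega^{j+m}W_l(x)\qquad(j,m\ge0).
\]
A product of three functions from $\op C(\sigma_1)$, $\op C(\sigma_2)$,
$\op C(\sigma_3)$, each possibly conjugated, lies in
$\op C(K^3\sigma_1\sigma_2\sigma_3)$. Indeed, all weights are at most $K$, a
nonzero mode of the product contains a nonzero mode of some factor, and all
weights are at most $e^{-G}$ for $x<-K$.

A derivative of $d$ of order $m$ is $O(K^{4m})$, and $d\ge K^{-17}$. Hence $b$,
$b'$ and $ae^{i\theta}$ lie in $\op C(\omega)$. All our approximations will
satisfy, as $U^0$ does,
\begin{align}\label{close}
U-b\in\op C(k^{-1/2}),\qquad\op DU-b'-ae^{i\theta}\in\op C(k^{-1/2}).
\end{align}
Suppose that $U$ satisfies \eqref{close} and that $f=\op E(U)\in\op C(\sigma)$. We
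use two kinds of correction.

\smallskip\noindent{\bf (a)} If $\sigma\le k^{1/4}$, let
\[
V=\frac ik\int_0^\tau f_0\,d\tau'+\sum_{l\ne0,1}\frac{2f_l}{k^2(l^2-l)}e^{il\theta}.
\]
Then $V$ and $\op DV$ belong to $\op C(\omega^*\sigma/k)$. By \eqref{L2} and the
product rule above, so does $\op E(U+V)-f_1e^{i\theta}$.

\smallskip\noindent{\bf (b)} If $\sigma\le k^{-3/4}$, let
$V=(ik)^{-1}\alpha e^{i\theta}$, where
\[
(\pa_\tau+\pa_x)\alpha=\Gamma\alpha+\lambda(2|a|^2\alpha+a^2\cc\alpha)-f_1,\qquad
\alpha|_{\tau=0}=0 .
\]
Integrating along $y={\rm const}$, we find
$\alpha=-\Omega\,\Xi\int_0^\tau\Xi^{-1}(f_1/\Omega)\,d\tau'$. Here $\Xi$ is the real
linear map
\[
\Xi\zeta=d^{-\lambda/2\gamma}\Bigl(\zeta+\frac\lambda\gamma\,\frac{1-d}d\re\zeta\Bigr),
\qquad\det\Xi=d^{-2},
\]
obtained by linearizing the explicit solution of \eqref{transport} in its initial
value. Thus $V$, $\op DV$ and $\op E(U+V)$ belong to $\op C(\omega^*\sigma)$. By
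\eqref{close}, the change in the nonlinear term is
\[
N\bigl(b,b'+(a+\alpha)e^{i\theta}\bigr)-N\bigl(b,b'+ae^{i\theta}\bigr)
\quad\mbox{modulo }\op C(\omega^*k^{-1/2}\sigma).
\]
By the choice of $\alpha$, the first mode of $\op E(U+V)$ therefore belongs to
$\op C(\omega^*k^{-1/2}\sigma)$.

\smallskip
Both corrections preserve \eqref{close}. By \eqref{transport},
$\op E(U^0)\in\op C(\omega^*)$ and its first mode is in $\op C(\omega^*/k)$. One
application of (a) brings the error into $\op C(k^{-3/4})$. After that, (b)
followed by (a) replaces $\sigma$ by $\omega^*k^{-1/2}\sigma\le k^{-1/4}\sigma$. A
number of repetitions depending only on $s$ produces a function $U$ satisfying
\eqref{close}, (H1) and (H2) on $I=[0,h]$, with $(A_m)$ independent of $(b,K)$.

The corrections to the modes $0$ and $1$ vanish at $\tau=0$. At that time the
other modes are supported in $[-3K,-K]$, where their weight is $e^{-3G}$. Hence
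\begin{align}\label{init}
\|U(0)-b-z_{b,K}\|_{\Sigma^s}\le k^{s+1/2}e^{-3G}.
\end{align}

\step{Step 4}
We verify (H3) and (H4). Write $\re q_1(U,\op DU)=\sum p_le^{il\theta}$. Since
$(|b|+|b'|)|a|\le C_Ne(\tau)$, it follows from \eqref{close} that
\begin{gather*}
p_0=\re\Gamma+2\gamma|a|^2+O(\omega^*k^{-1/2}),\\
k^{-1}g_U+\sum_{l\ne0}|p_l|\le C_Ne(\tau)+O(\omega^*k^{-1/2}).
\end{gather*}
The first relation may be differentiated in $\tau$. All $p_l$ are supported in
$|x|\le\omega$, and their derivatives up to the second order are $O(\omega^*)$.
Integrating the oscillating terms by parts, we obtain
\begin{align}\label{Phi2}
\Phi_U=\Phi_b+2\gamma\int_{-\infty}^x|a|^2dx'+o(1)
\end{align}
uniformly as $K\to\infty$. We have $\Phi_b\le G+\log K$ by \eqref{adm}, and
$\|a(\tau)\|_{L^2}\le\|a(\tau_*)\|_{L^2}$. So (H3) follows from \eqref{adm} and
\eqref{stop2}.

For $l\ne0$ we use the identity
\[
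\pa_t\int_{-\infty}^xp_le^{il\theta}dx'=-\frac k2p_le^{il\theta}
+k\int_{-\infty}^x\Bigl(\pa_\tau p_l+\frac12\pa_xp_l\Bigr)e^{il\theta}dx',
\]
whose last term is $O(\omega^*)$ by one more integration by parts. For $l=0$ we use
\[
(\pa_\tau+\pa_x)|a|^2=2(\re\Gamma)|a|^2+2\gamma|a|^4 .
\]
The $L^1_x$ norm of the right-hand side is at most $C_N/K$ for $\tau\le4K$, and it
equals $\frac d{d\tau}\|a\|_{L^2}^2$ for $\tau\ge4K$. Since $dt=d\tau/k$, we
conclude from \eqref{inte} that
\[
\int_Ig_U\,dt\le C_N\log K,\qquad
\int_I\|\pa_t\Phi_U\|_{L^\infty}dt\le2\gamma\|a(\tau_*)\|_{L^2}^2+C_N\log K .
\]
This gives (H4) if $M\ge C_N$, which is our last condition on $M$.

Lemma~\ref{lem_transfer} now provides $(b_+,K_+)$ satisfying \eqref{gainplus}, and
the solutions in question obey $\|u-U\|_{\Sigma^s}\le k^{-S/3}$. By \eqref{init},
\eqref{gain} and $M\ge9$,
\[
\|u(0)-b-z_{b,K}\|_{\Sigma^s}\le K^{-3S}+k^{s+1/2}e^{-3G}\le e^{-5G/2}.
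\]
Finally, \eqref{during} follows from \eqref{close} and \eqref{Phi2}. This proves
Lemma~\ref{lem_stage}.

\step{Final step}
By \eqref{mu}, there is $\xi_*>0$ such that $\mu\ge1$ and $\im\nu>0$ on
$H=(\xi_*,\infty)$. Let $\psi$ be as in the theorem, $s\ge4$ and $S=S_s$. We return
to the profile $a(t,y)$ of Section~\ref{sec_unstable}, whose modulus is now
nondecreasing in $t$. We put $k=e^{2\tau_0/\eps^2}$ and define $T$ by
\[
\int\mu(y)|a(T,y)|^2dy=S\log k .
\]
This is possible by \eqref{mass1}. Then \eqref{stop} holds and $T^2\le k\le T^3$.
For large $P$ and small $\eps$, the function $U$ of Section~\ref{sec_unstable}
satisfies (H1) and (H2) on $[\sqrt T,T]$ by \eqref{U1}. It satisfies (H3) and (H4)
by \eqref{inta} and \eqref{Phi1}--\eqref{g1}. Lemma~\ref{lem_transfer} gives an
admissible pair $(b_1,K_1)$ with $K_1=k^2\ge K_*(s)$ and
$|G(b_1)-\frac S2\log K_1|\le2$. Since $k^{-S/3}\le T^{-Q_s}$,
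Lemma~\ref{lem_back} applies to every solution with $u(T)\in\op B_s(b_1,K_1)$.

Put $t_1=T$ and $s_1=s$. Given $(b_n,K_n)$, $t_n$ and $s_n$, we let
$s_{n+1}=s_n+1$ if $K_n\ge K_*(s_n+1)$, and $s_{n+1}=s_n$ otherwise. Since
\[
\bigl|G(b_n)-\tfrac12S_{s_n}\log K_n\bigr|\le2,\qquad
5M(s_n+2)\le S_{s_n}\le S_{s_{n+1}},
\]
condition \eqref{gain} holds with the index $s_{n+1}$. Lemma~\ref{lem_stage} then
gives $(b_{n+1},K_{n+1})$ and $h_n$, and we put $t_{n+1}=t_n+h_n$. We have
$K_n\to\infty$, $s_n\to\infty$ and $t_n\to t_\infty\le T+1$.

Let $u_n$ be the solution with $u_n(t_n)=b_n+z_{b_n,K_n}$. By construction it
exists on $[0,t_n]$, and $u_n(t_m)\in\op B_{s_m}(b_m,K_m)$ for all $m\le n$. For
fixed $m$, the sequence $(u_n)_{n\ge m}$ is bounded in $C([0,t_m];H^3)$, and
$u_n(t_m)$ is bounded in $\Sigma^{s_m}$. As $s_m\to\infty$, {\bf (L2)} and the
equation show that $(u_n)_{n\ge m}$ is bounded in $C^1([0,t_m];\Sigma^{s'})$ for all
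$m$ and $s'$. By the Arzel\`a--Ascoli theorem, a subsequence converges to a solution
$u\in C([0,t_\infty);\op S)$ with $u(t_m)\in\op B_{s_m}(b_m,K_m)$ for every $m$.

Thus \eqref{during} holds for $u$ on each $[t_n,t_{n+1}]$. Since $\sum1/K_n<\infty$,
the norm $\|u(t)\|_{L^2}$ stays bounded, while $G(u(t))\to\infty$ as
$t\to t_\infty$. Because $G(u)\le C\|u\|_{H^1}^2$, we get
$\|u_x(t)\|_{L^2}\to\infty$. Hence $T^*(u(0))=t_\infty\in[T,T+1]$. Finally,
$\eps^2\log T\to\tau_0$, and $\psi_\eps=\eps^{-1}u(0)\to\psi$ in $\Sigma^{s-1}$ by
Lemma~\ref{lem_back}. As $s$ is arbitrary, the proof is complete.\qed

\section{Proof of Theorem \ref{thm_global}}\label{sec_global}
Let $N$ be given by \eqref{Nglobal}, and suppose that $T^*=T^*(\varphi)<\infty$. We
shall bound $\|u(t)\|_{H^3}$ on $[0,T^*)$, which contradicts {\bf (L1)}.

\step{Step 1}
The main point is the bound for the mass. Put $\rho=|u|^2$ and $\zeta=\cc uu_x$, so
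that $|\rho_x|\le2|\zeta|$. We have
\begin{align}\label{masslaw}
\pa_t\rho+\pa_x\im\zeta=F,\qquad F=2\im(\cc uN).
\end{align}
The last term of \eqref{Nglobal} contributes
$-2\beta(2|\zeta|^2+\re\zeta^2)\le-2\beta|\zeta|^2$ to $F$, and the others
contribute $O(\rho^2+\rho|\zeta|)$. Hence
\begin{align}\label{F}
F\le C_0\rho^2-\beta|\zeta|^2,\qquad|F|\le C(\rho^2+|\zeta|^2).
\end{align}
For $L>0$ and $y\in\R$, let $\phi=e^{-L|x-y|}$ and $m(t,y)=\int\rho\phi\,dx$. We
need the inequality
\begin{align}\label{poincare}
\int\rho^2\phi\,dx\le2Lm^2+\frac8{L^2}\int\rho_x^2\phi\,dx,
\end{align}
a form of the Poincar\'e inequality for the exponential distribution (cf.\
\cite{BL}). To prove it, we use
$L\int f\phi=2f(y)+\int\sgn(x-y)f'\phi$ with $f=\rho^2$ and with $f=\rho$. This gives
\[
\int\rho^2\phi\le\frac4L\rho(y)^2+\frac4{L^2}\int\rho_x^2\phi,\qquad
4\rho(y)^2\le2L^2m^2+\frac4L\int\rho_x^2\phi,
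\]
and \eqref{poincare} follows.

We fix $L$ with $32C_0/L^2\le\beta/2$. By \eqref{masslaw}--\eqref{poincare},
\begin{align}\label{riccati}
\pa_tm\le L\int|\zeta|\phi+2C_0Lm^2-\frac\beta2\int|\zeta|^2\phi\le C_1(1+m^2),
\end{align}
where $C_1$ depends only on $N$. This Riccati inequality alone would allow blow-up.
However, the definition of $m$ also gives
\begin{align}\label{harnack}
m(t,y)\le e^{L|y-y'|}m(t,y'),
\end{align}
so $m$ cannot blow up at one point without doing so everywhere.

Choose $t_0\in[0,T^*)$ with $C_1(T^*-t_0)\le\pi/8$. Since $u(t_0)\in L^2$, there is
$y_*>0$ such that $m(t_0,y)\le1$ for $|y|\ge y_*$. For these $y$, \eqref{riccati}
gives $\arctan m\le3\pi/8$, and hence $m\le3$, on $[t_0,T^*)$. By \eqref{harnack},
$m\le3e^{Ly_*}$ on all of $[t_0,T^*)\times\R$.

From now on, constants may depend on $u$. Integrating \eqref{poincare} in $y$ and
using the bound for $m$, we get
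$\int\rho^2\le C\int\rho+32L^{-2}\int|\zeta|^2$. Therefore
\[
\frac d{dt}\int\rho\,dx+\frac\beta2\int|\zeta|^2dx\le C\int\rho\,dx .
\]
It follows that $\|u(t)\|_{L^2}$ is bounded and that
$\rho,\zeta\in L^2((0,T^*)\times\R)$. Since
$\|u\|_{L^\infty}^3\le3\|u\|_{L^2}\|\zeta\|_{L^2}$, we conclude that
\begin{align}\label{h}
h(t):=1+\|F(t)\|_{L^1}+\|u(t)\|_{L^\infty}^6\in L^1(0,T^*).
\end{align}

\step{Step 2}
Next we estimate $w=u_x$. In the present case
\[
q_1=\lambda_2\rho-2i\beta\rho_x,\qquad q_2=\lambda_3u^2-2i\beta uw .
\]
Thus $\Phi=\Phi_u=(\re\lambda_2)\int_{-\infty}^x\rho$ is bounded, and
$|\Phi_t|\le C(|u||w|+h)$ by \eqref{masslaw}. We apply \eqref{identity} to $w$, with
\[
r=-3i\beta|w|^2w+O(|u||w|^2+|u|^2|w|).
\]
The terms in the braces which contain $\beta$ add up to
\[
-4\beta\re\bigl(\cc u\,\pa_x(|w|^2w)\bigr)-6\beta|w|^4 .
\]
After an integration by parts they become $-2\beta|w|^4+O(|u|^3|w|^3)$. In the same
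way, the remaining terms are bounded by $C|u||w|^3+C(h+|u|^2+|u|^4)|w|^2$. Young's
inequality now gives
\[
\frac d{dt}\int e^{-2\Phi}|w|^2dx\le Ch(t)\int e^{-2\Phi}|w|^2dx .
\]
By \eqref{h}, $u$ is bounded in $H^1$, and hence in $L^\infty$.

\step{Step 3}
To estimate $v=u_{xx}$, we remove the worst terms from its equation by a normal
form (cf.\ \cite{Sh}) and a gauge transformation. We write $f_1\equiv f_2$ if
\[
|f_1-f_2|\le C(h+|w|^2)(|v|+|w|+|w|^2).
\]
We have $\op Lu=O(1+|w|^2)$, $\op Lw=O((1+|w|)|v|+|w|+|w|^3)$ and
\[
\op Lv\equiv q_1v_x+q_2\cc{v_x}-i\beta\bigl(4u|v|^2+2\cc uv^2\bigr).
\]
The rules $\op L(fg)=g\op Lf+f\op Lg+f_xg_x$ and
$\op L\cc f=\cc{f_{xx}}-\cc{\op Lf}$ give
\[
\op L(u|w|^2)\equiv uw\cc{v_x}+u|v|^2,\qquad
\op L(\cc uw^2)\equiv\cc uv^2,\qquad
\op L(u^2\cc w)\equiv u^2\cc{v_x}.
\]
So $V=v-q_2\cc w+2i\beta\cc uw^2$ satisfies
\[
\op LV\equiv q_1v_x-2i\beta u|v|^2\equiv q_1V_x-2i\beta u|v|^2 .
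\]
Let $\Psi=\lambda_2\int_{-\infty}^x\rho-2i\beta\rho$. Then $\Psi_x=q_1$ and
$\re\Psi=\Phi$. By \eqref{masslaw} and the same rules,
$\op L\Psi=-2i\beta u\cc v+O(h+|w|^2)$. For $Y=e^{-\Psi}V$, the terms with $u|v|^2$
therefore cancel:
\begin{align}\label{Y}
\op LY=e^{-\Psi}\bigl(\op LV-q_1V_x-(\op L\Psi)V+\tfrac12q_1^2V\bigr)\equiv0 .
\end{align}

We have $|v|\le C(|Y|+|w|+|w|^2)$, and $\|w\|_{L^\infty}^2\le C\|v\|_{L^2}$ by Step 2.
These imply $\|v\|_{L^2}+\|w\|_{L^\infty}^2\le C(1+\|Y\|_{L^2})$. Thus \eqref{Y}
splits as $\op LY=f_1+f_2$, with
\[
\|f_1\|_{L^2}\le Ch\,(1+\|Y\|_{L^2}),\qquad
\|f_2\|_{L^1}\le C(1+\|Y\|_{L^2}+\|Y\|_{L^\infty}).
\]
Let $X$ be the norm of $Y$ in $L^\infty_tL^2_x\cap L^4_tL^\infty_x$ over
$[t_1,t_2]\subset[0,T^*)$. The Strichartz estimate \cite[Theorem~2.3.3]{Caz} reads
\[
X\le C\bigl(\|Y(t_1)\|_{L^2}+\|f_1\|_{L^1_tL^2_x}+\|f_2\|_{L^{4/3}_tL^1_x}\bigr).
\]
Hence
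\[
X\le C\|Y(t_1)\|_{L^2}+C\Bigl(\int_{t_1}^{T^*}h\,dt+(T^*-t_1)^{1/2}\Bigr)(1+X).
\]
Taking $t_1$ close to $T^*$, we obtain a bound for $X$ which is independent of
$t_2$. So $u$ is bounded in $H^2$, and $v\in L^4(0,T^*;L^\infty)$.

\step{Final step}
We apply \eqref{energy} to $\pa_x^3u$. By the previous steps,
\[
\|\Phi_t\|_{L^\infty}+g_u\le C(h+\|v\|_{L^\infty}),\qquad
\|r\|_{L^2}\le C(1+\|v\|_{L^\infty})\|u\|_{H^3}.
\]
Both $h$ and $\|v\|_{L^\infty}$ are integrable on $(0,T^*)$. By Gronwall's
inequality $\|u(t)\|_{H^3}$ is bounded, which is the required contradiction.\qed

\begin{rmk}
The sign of $\beta$ is decisive. Let
$N=i|u|^2u+i\beta(2|u_x|^2u+\cc uu_x^2)$ with $\beta>0$. Then
$F\ge2\rho^2+2\beta|\zeta|^2$, and \eqref{masslaw} gives
$\pa_tm\ge L(m^2-1/(4\beta))$ for every $L>0$. Taking $L$ small, we see that a
solution blows up in finite time once $\|u(t)\|_{L^2}^4>1/(4\beta)$. By
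Theorem~\ref{thm_unstable}, this happens for some arbitrarily small data. So both
blow-up and global existence occur among the derivative nonlinearities with
$\gamma=0$ which violate ({\bf A}).

We have not classified all nonlinearities on this hyperplane. Nor do we know
whether one can take $\psi_\eps=\psi$ in Theorem~\ref{thm_blowup}.
\end{rmk}

\end{document}
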